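# Global convergence of consensus-based optimization in the space of probabilities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Borghi, Herty and Stavitskiy proposed to minimize a functional of probability measures by letting measure-valued agents move towards their Gibbs-weighted 2-Wasserstein barycenter. We add a centered transport noise to their scheme and prove that the resulting derivative-free algorithm finds global minimizers, with any fixed number $N\ge2$ of agents and from any initial measure. If the objective is smooth and convex with respect to mixtures, the values of all agents converge almost surely to the global minimum at an algebraic rate, despite energy barriers in the Wasserstein geometry. For an arbitrary smooth objective, the agents come close to a global minimizer in a time exponential in a power of the inverse accuracy, a type of dependence that no black-box algorithm can avoid. The proof uses an entropy-production inequality with a polynomial constant. It also gives, in every dimension, an inequality that Bolte, Miclo and Villeneuve proved on the circle and conjectured in greater generality.

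**Key words.** consensus-based optimization, Wasserstein barycenters, multi-agent systems, transport noise, functional inequalities

**MSC codes.** 49Q22, 90C26, 90C56, 65C35

## 1. Introduction

Consensus dynamics can be used to solve optimization problems. In Consensus-Based Optimization (CBO) [17], agents explore the search space at random and drift towards an average of their positions, in which agents with lower objective values have more weight. Only evaluations of the objective are needed. In Euclidean spaces, convergence to global minimizers is usually proved through a mean-field approximation, and hence for large ensembles [10].

In quantization, experimental design and the training of wide neural networks, the unknown is a probability measure. For an objective $\mathcal E$ defined on measures, Borghi, Herty and Stavitskiy [6] consider agents $\mu^1_k,\dots,\mu^N_k\in\mathcal P_2(\mathbb R^d)$. At step $k$, each agent covers a fraction $\tau$ of a geodesic leading to a barycenter

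$$\bar\mu_k\in\operatorname*{argmin}_{\nu\in\mathcal P_2(\mathbb R^d)}\ \sum_{i=1}^N e^{-\alpha\mathcal E(\mu_k^i)}\,W_2^2(\mu_k^i,\nu). \tag{1.1}$$

They prove existence for the deterministic time-continuous model and report experiments with a noisy particle version. They leave the stochastic model to future work, and their argument for convergence to minimizers is heuristic.

Several obstacles stand in the way of a proof. The search space is infinite-dimensional and positively curved. Barycenters and geodesics are not unique, and cannot in general be chosen continuously. Moreover, mass moves by transport, so it has to cross every barrier between a local and a global minimum.

We keep the consensus step and the weights of [6], and add the following noise. Each agent picks a small ball at random and pushes the mass in it in a random direction, by an amount that decreases with the local density. It is then convolved with a narrow Gaussian. Suppose that $\mathcal E$ is smooth and convex with respect to mixtures. For every $N\ge2$, every $\tau\in(0,1]$ and every selection of barycenters and geodesics, an explicit parameter schedule gives almost surely

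$$\max_i\mathcal E(\mu_k^i)-\min\mathcal E=O(k^{-1/p}),\qquad p=32(d+2)(d+4). \tag{1.2}$$

This is Theorem 4.2. It follows from the non-asymptotic Theorem 4.1, which also treats arbitrary nonconvex objectives.

Convexity with respect to mixtures puts no restriction on barriers. For instance, it holds for $\mathcal E(\mu)=\int V\,d\mu$ with any potential $V$. Corollary 5.1 covers nonsmooth objectives such as $W_2^2(\cdot,\nu)$, the square of the test objective in [6].

The following formal picture explains (1.2); it is not used in the proofs. The agents stay close to each other, and the weights turn their fluctuations into a drift. For small balls and small noise, their common density solves

$$\partial_t\rho=\operatorname{div}\Big(\frac{\rho^2}{(1+\rho)^2}\,\nabla\mathcal E'_\rho\Big)+\theta\Delta\rho, \tag{1.3}$$

where $\mathcal E'_\rho$ is the first variation and $\theta$ is a temperature. At low density the mobility is quadratic: one factor $\rho$ is the mass that is moved, and the other is its effect on the weights. The density on top of a barrier is therefore of order $\theta$, whereas for Langevin dynamics it is of order $e^{-c/\theta}$.

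Among earlier works, [3, 14] prove consensus of measure-valued agents on networks, without an objective. Borghi and Carrillo [5] restrict the model of [6] to Gaussians, linearize the geometry and apply the Euclidean mean-field theory. In Hilbert spaces, [13] studies mean-field CBO. The finite-agent analysis in [11] bounds the essential infimum of the limiting objective value, on a finite-dimensional subspace and for well-prepared data. We know of no previous convergence result for CBO in the full Wasserstein space.

For convex objectives, annealed mean-field Langevin dynamics converges under logarithmic cooling [7], as classical annealing does [12], and it requires gradients. State-dependent noise was used in [8] to obtain algebraic rates in $\mathbb R^d$. The idea of accelerating annealing by changing the entropy is developed in [4]. The functional inequality needed there was proved on the circle and conjectured in a wider setting; see also [2]. Corollary 3.4 proves it on all compact connected manifolds.

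We also borrow three ideas: the interpretation of CBO as an approximate gradient descent [19], Price's description of selection by a covariance [18], and the perturbed test function method [15].

Section 2 fixes the notation and compares barycenters with mixtures. Section 3 introduces the scheme and shows that it dissipates a free energy. The main theorems are proved in Section 4. Section 5 treats nonsmooth objectives and states two lower bounds, and Section 6 lists what remains open.

## 2. Preliminaries

### 2.1. Wasserstein spaces and objective functionals

Agents belong to $(\mathcal P_2(\mathbb R^d),W_2)$. We write $\Gamma_o(\mu,\nu)$ for the set of optimal couplings, $\pi_\tau(x,y)=(1-\tau)x+\tau y$, and $\langle f,\mu\rangle=\int f\,d\mu$.

Objectives are defined on $\mathcal P(\mathbb T)$, where $\mathbb T=\mathbb R^d/\mathbb Z^d$, and are evaluated at the projection of an agent onto $\mathbb T$. Functions on $\mathbb T$ are identified with periodic functions. The symbol $W_1$ denotes the distance between projections, so that $W_1\le W_2$. We set $\|f\|_{C^r}=\max_{j\le r}\|\nabla^jf\|_\infty$.

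**Definition 2.1.** A functional $G:\mathcal P(\mathbb T)\to\mathbb R$ is *$L$-regular* if there are functions $G'_\mu\in C^3(\mathbb T)$ such that, for all $\mu,\nu$,

$$G(\nu)-G(\mu)=\int_0^1\langle G'_{\mu+t(\nu-\mu)},\nu-\mu\rangle\,dt,\qquad \|G'_\mu\|_{C^3}\le L,\qquad \|G'_\mu-G'_\nu\|_{C^2}\le L\,W_1(\mu,\nu).$$

It is *convex* if it is convex along the segments $(1-t)\mu+t\nu$.

An $L$-regular functional is $L$-Lipschitz for $W_1$ and satisfies

$$|G(\nu)-G(\mu)-\langle G'_\mu,\nu-\mu\rangle|\le L\,W_1(\mu,\nu)^2. \tag{2.1}$$

Smooth potential and interaction energies are regular. Squared maximum mean discrepancies with smooth kernels are regular and convex. A problem on $\mathcal P([0,1]^d)$ is brought into our setting by pushing forward under $x\mapsto(\sin^2\pi x_1,\dots,\sin^2\pi x_d)$, which preserves convexity and regularity.

After dividing by a constant, we assume that $\mathcal E$ is 1-regular. Its first-order optimality gap is

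$$\operatorname{gap}(\mu):=\langle\mathcal E'_\mu,\mu\rangle-\min_{\mathbb T}\mathcal E'_\mu\ \ge0 .$$

The gap is 3-Lipschitz for $W_1$. If $\mathcal E$ is convex, then

$$\mathcal E(\mu)-\min\mathcal E\le\operatorname{gap}(\mu). \tag{2.2}$$

### 2.2. Barycenters are mixtures up to second order

The next lemma makes stability and uniqueness of barycenters unnecessary. It uses only their standard first-order condition [1].

**Lemma 2.2.** *Let $\bar\mu$ be any barycenter of $\mu^1,\dots,\mu^N$ with normalized weights $w^j$. Let $\hat\mu^i=(\pi_\tau)_\#\gamma^i$ with $\gamma^i\in\Gamma_o(\mu^i,\bar\mu)$, and let $R=\max_{i,j}W_2(\mu^i,\mu^j)$. Then $W_2(\mu^i,\bar\mu)\le2R$, and for $f\in C^2(\mathbb T)$,*

$$\Big|\Big\langle f,\ \hat\mu^i-(1-\tau)\mu^i-\tau\sum_jw^j\mu^j\Big\rangle\Big|\le\|\nabla^2f\|_\infty R^2 .$$

*Proof.* Minimality gives $\sum_jw^jW_2^2(\mu^j,\bar\mu)\le R^2$. Some agent is thus within distance $R$ of $\bar\mu$, which proves the first claim.

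Comparing $\bar\mu$ with $(\mathrm{Id}+t\nabla f)_\#\bar\mu$ shows that $t\mapsto\sum_jw^j\int|x-y-t\nabla f(y)|^2d\gamma^j$ is minimal at $t=0$. Hence $\sum_jw^j\int\nabla f(y)\cdot(x-y)\,d\gamma^j=0$, and Taylor's formula gives

$$\Big|\Big\langle f,\bar\mu-\sum_jw^j\mu^j\Big\rangle\Big|\le\tfrac12\|\nabla^2f\|_\infty R^2 .$$

To conclude, integrate $|f(\pi_\tau(x,y))-(1-\tau)f(x)-\tau f(y)|\le\frac18\|\nabla^2f\|_\infty|x-y|^2$ against $\gamma^i$. ∎

## 3. Stochastic multi-agent consensus dynamics

### 3.1. Iterative scheme

Fix $N\ge2$ and $\tau\in(0,1]$. Given an accuracy $\varepsilon\in(0,1)$, set

$$\theta=\varepsilon^{1+d/2},\qquad \ell=\theta^4,\qquad \alpha=\ell^{-4(d+4)},\qquad \sigma=\alpha^{-2},\qquad h=\frac{N-1}{N(2-\tau)}\,\alpha\sigma^2 . \tag{3.1}$$

Let $\kappa_0$ be the probability density proportional to $e^{-1/(1-|x|^2)}$ on the unit ball, and let $\kappa$ be the periodization of $\ell^{-d}\kappa_0(\cdot/\ell)$. Let $H$ denote convolution with $\mathcal N(0,2\theta hI_d)$. Take independent random variables $z_k^i$, uniform on $\mathbb T$, and $\xi_k^i$, uniform on $\{-1,1\}^d$. With $\bar\mu_k$ as in (1.1), the scheme is

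$$\begin{cases}\hat\mu_k^i=(\pi_\tau)_\#\gamma_k^i\quad\text{for some }\gamma_k^i\in\Gamma_o(\mu_k^i,\bar\mu_k),\\[4pt] \tilde\mu_k^i=\Big(\mathrm{Id}+\sigma\,\dfrac{\kappa(\cdot-z_k^i)}{1+(\kappa*\hat\mu_k^i)(z_k^i)}\,\xi_k^i\Big)_\#\hat\mu_k^i,\\[8pt] \mu_{k+1}^i=H\tilde\mu_k^i .\end{cases} \tag{3.2}$$

The first line is the explicit Euler scheme of [6, Section 4]. All selections are arbitrary, provided they are measurable and do not anticipate future noise. The results also hold under the following two relaxations.

- **(R1)** The last line may be replaced by $W_2(\mu^i_{k+1},H\tilde\mu^i_k)\le\sigma^2$. In particular, agents may be stored as point clouds.
- **(R2)** The weights at step $k$ may use a random functional $\mathcal E_{\zeta_k}$ in place of $\mathcal E$. Here the $\zeta_k$ are i.i.d., common to all agents and independent of the other noise. Each $\mathcal E_\zeta$ is 1-Lipschitz for $W_1$, and $\mathbb E\,\mathcal E_\zeta=\mathcal E$.

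We write $w_k^i$ for the normalized weights, and set

$$m_k=\frac1N\sum_i\mu_k^i,\qquad R_k=\max_{i,j}W_2(\mu_k^i,\mu_k^j),\qquad\delta=\sigma\ell^{-d-1},\qquad K=\lceil\alpha^4\rceil=\lceil\varepsilon^{-p}\rceil .$$

In Sections 3 and 4, the constants $c,C>0$ and those in $O(\cdot)$ are deterministic and depend only on $d$ and $\tau$. We assume $\varepsilon\le\varepsilon_0(d,\tau)$. Since $\alpha^{-3}/4\le h\le\alpha^{-3}$ and $\alpha^{-2}\le\delta\le\alpha^{-3/2}$, we have

$$h\le\delta\le2\sqrt h,\qquad h^{3/2}\le\delta^2\le\alpha^2\delta^3\le\delta,\qquad\alpha\sqrt h\le\alpha^{-1/2}. \tag{3.3}$$

### 3.2. The ensemble stays concentrated

**Lemma 3.1.** *If $R_0\le\delta$, then for every realization of the noise and every $k$,*

$$R_k\le C\big((1-\tau/4)^kR_0+\ell\delta\big).$$

*In particular, $R_k\le C\delta$.*

*Proof.* Set $\nu_0=\mu_0^1$ and $\nu_{k+1}=H\bar\mu_k$. Let $a_k$ and $b_k$ be the quadratic mean and the maximum of the numbers $W_2(\mu_k^i,\nu_k)$. The push in (3.2) moves points by at most $C\ell\delta$, the map $H$ is nonexpansive, and $\sigma^2\le\ell\delta$. Therefore

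$$W_2(\mu_{k+1}^i,\nu_{k+1})\le(1-\tau)W_2(\mu_k^i,\bar\mu_k)+C\ell\delta .$$

Suppose that $\alpha R_k\le\tau/2$. Then $e^{-\tau/2}\le Nw_k^i\le e^{\tau/2}$. By minimality of $\bar\mu_k$, the quadratic mean of the numbers $W_2(\mu_k^i,\bar\mu_k)$ is at most $e^{\tau/2}a_k$. Consequently $W_2(\nu_k,\bar\mu_k)\le(1+e^{\tau/2})a_k$. As $(1-\tau)e^{\tau/2}\le1-\tau/2$, we obtain

$$a_{k+1}\le(1-\tau/2)a_k+C\ell\delta,\qquad b_{k+1}\le(1-\tau)b_k+2a_k+C\ell\delta .$$

Thus $S_k=b_k+8a_k/\tau$ satisfies $S_{k+1}\le(1-\tau/4)S_k+C\ell\delta$. We also have $R_k\le2S_k$ and $S_0\le9R_0/\tau$. Since $\alpha\delta\to0$ as $\varepsilon\to0$, the claimed bound and the condition $\alpha R_k\le\tau/2$ follow together by induction. ∎

### 3.3. Evolution of the mean agent

For $f,g\in C^1(\mathbb T)$ and a regular functional $G$, define

$$V_\mu f=\frac{\kappa*(\mu\nabla f)}{1+\kappa*\mu},\qquad \mathcal A_\mu(f,g)=\int_{\mathbb T}V_\mu f\cdot V_\mu g\,dz,\qquad \mathcal L_{\mathcal E}G(\mu)=-\mathcal A_\mu(G'_\mu,\mathcal E'_\mu)+\theta\langle\Delta G'_\mu,\mu\rangle .$$

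If $\|f\|_{C^2}\le1$, then

$$|V_\mu f|\le1,\qquad|V_\mu f-V_\nu f|\le C\ell^{-d-1}W_1(\mu,\nu). \tag{3.4}$$

We show that $\mathcal L_{\mathcal E}$ is the effective generator of $m_k$. For the nonconvex case we need this under a change of measure as well. Given a 1-regular functional $\tilde{\mathcal E}$, let $\tilde{\mathbb P}$ be the law under which, conditionally on the past, the pairs $(z_k^i,\xi_k^i)$, $i\le N$, are i.i.d. with density

$$1+\frac h\sigma\,\xi\cdot V_{m_k}(\mathcal E'_{m_k}-\tilde{\mathcal E}'_{m_k})(z)\ \in(0,2) \tag{3.5}$$

relative to their original law. If $\tilde{\mathcal E}=\mathcal E$, then $\tilde{\mathbb P}=\mathbb P$. We write $\tilde{\mathbb E}_k$ for the expectation conditional on the history up to the agents $\mu_k^i$.

**Proposition 3.2.** *Let $R_0\le\delta$ and let $G$ be $L$-regular. There is an adapted sequence $(Z_k)$ such that*

$$|Z_k-G(m_k)|\le CL\alpha\delta^2,\qquad|Z_{k+1}-Z_k|\le CL\delta,\qquad\big|\tilde{\mathbb E}_k[Z_{k+1}-Z_k]-h\,\mathcal L_{\tilde{\mathcal E}}G(m_k)\big|\le CL\alpha^2\delta^3 .$$

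*Proof.* We may take $L=1$. We omit the index $k$, write $+$ for $k+1$, and use (3.3) and Lemma 3.1 throughout. Set

$$D^i=\mu^i-m,\qquad g=G'_m,\qquad\phi=\mathcal E'_m,\qquad Q=\frac1N\sum_i\langle g,D^i\rangle\langle\phi,D^i\rangle=O(\delta^2).$$

**Step 1: the three updates.** Let $\|f\|_{C^3}\le1$. Then $\langle f,D^i\rangle=O(\delta)$, and Lemma 2.2 gives

$$\langle f,\hat\mu^i-m\rangle=(1-\tau)\langle f,D^i\rangle+\tau\sum_jw^j\langle f,D^j\rangle+O(\delta^2). \tag{3.6}$$

By Taylor's formula, $\langle f,\tilde\mu^i-\hat\mu^i\rangle=\sigma\xi^i\cdot V_{\hat\mu^i}f(z^i)+O(\delta^2)$. Since $W_1(\hat\mu^i,m)=O(\delta)$, (3.4) yields

$$\langle f,\tilde\mu^i-\hat\mu^i\rangle=\sigma X_f^i+O(\delta^2),\qquad X_f^i:=\xi^i\cdot V_mf(z^i). \tag{3.7}$$

These variables are conditionally i.i.d. in $i$. Odd moments of $\xi$ vanish under its original law, so

$$\tilde{\mathbb E}_kX_f^i=\frac h\sigma\mathcal A_m(f,\phi-\tilde{\mathcal E}'_m),\qquad\tilde{\mathbb E}_k[X_g^iX_\phi^i]=\mathcal A_m(g,\phi). \tag{3.8}$$

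For the last update we have

$$\|Hf-f\|_{C^1}\le Ch,\qquad\|Hf-f-\theta h\Delta f\|_\infty\le Ch^{3/2}. \tag{3.9}$$

**Step 2: the mean.** Let $\tilde m=\frac1N\sum_i\tilde\mu^i$. As $W_1(\tilde m,m)=O(\delta)$, (2.1) gives $G(\tilde m)-G(m)=\langle g,\tilde m-m\rangle+O(\delta^2)$. Next,

$$G(H\tilde m)-G(\tilde m)=\int_0^1\langle Hg_t-g_t,\tilde m\rangle\,dt,$$

where $g_t$ is the derivative of $G$ at $(1-t)\tilde m+tH\tilde m$. It satisfies $\|g_t-g\|_{C^2}\le C\sqrt h$. By (3.9) and (R1),

$$G(m_+)-G(m)=\langle g,\tilde m-m\rangle+\theta h\langle\Delta g,m\rangle+O(\delta^2). \tag{3.10}$$

In particular, this increment is $O(\delta)$.

The exponents in the weights differ from each other by $O(\alpha\delta)$. Expanding to first order, averaging over $\zeta$ and using (2.1), we find

$$\tilde{\mathbb E}_k[Nw^j]=1-\alpha\langle\phi,D^j\rangle+O(\alpha^2\delta^2).$$

Insert this and (3.6)–(3.8) into (3.10). Since $\sum_jD^j=0$,

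$$\tilde{\mathbb E}_k[G(m_+)-G(m)]=-\alpha\tau Q+h\mathcal A_m(g,\phi-\tilde{\mathcal E}'_m)+\theta h\langle\Delta g,m\rangle+O(\alpha^2\delta^3). \tag{3.11}$$

**Step 3: the covariance.** The term of (3.6) containing the weights does not depend on $i$. Subtracting the average over $i$ and using (3.7) and (3.9), we get

$$\langle f,D_+^i\rangle=(1-\tau)\langle f,D^i\rangle+\sigma\Big(X_f^i-\frac1N\sum_jX_f^j\Big)+O(\delta^2).$$

The bracket has conditional mean zero. Since $W_1(m_+,m)\le C\sqrt h$, replacing $G'_{m_+}$ and $\mathcal E'_{m_+}$ by $g$ and $\phi$ changes $Q_+$ by $O(\delta^2\sqrt h)$. Hence (3.8) gives

$$\tilde{\mathbb E}_kQ_+=(1-\tau)^2Q+\frac{N-1}N\sigma^2\mathcal A_m(g,\phi)+O(\delta^2\sqrt h). \tag{3.12}$$

Define $Z=G(m)-\alpha Q/(2-\tau)$. The first two bounds follow from $Q=O(\delta^2)$ and (3.10). For the third, combine (3.11) and (3.12). The terms in $Q$ cancel because $1-(1-\tau)^2=\tau(2-\tau)$. The terms in $\mathcal A_m(g,\phi)$ cancel by the definition of $h$. ∎

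### 3.4. A functional inequality with polynomial constant

The next inequality takes the place of the logarithmic Sobolev inequality. Its right-hand side involves only the region where the density is not too small.

**Proposition 3.3.** *Let $M$ be a compact connected Riemannian manifold with normalized volume and Poincaré constant $C_P$. Let $u\in C^2(0,\infty)$ satisfy*

$$u(1)=u'(1)=0,\qquad u''\ge1,\qquad u'(0+)=-\infty .$$

*Let $\phi\in C^1(M)$ with $|\phi|\le1$, and let $\theta\in(0,1]$ with $\theta|u'(1/2)|\le1$. For positive probability densities $\nu$, set $F(\nu)=\int(\phi\nu+\theta u(\nu))$. Let $\rho$ be such a density, of class $C^1$, with $\theta u(\rho)\le1$ wherever $\rho\le1$. Then $\psi=\phi+\theta u'(\rho)$ satisfies*

$$F(\rho)-\inf F\le15\,C_P\,\theta^{-3}\int_{\{\psi>-3\}}|\nabla\psi|^2 .$$

*Proof.* Let $\tilde\psi=\max\{\psi,-3\}$, with mean $\bar\psi$ and variance $v$. Poincaré's inequality gives $v\le C_P\int_{\{\psi>-3\}}|\nabla\psi|^2$.

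Put $\lambda=\max\{\bar\psi,-2\}$ and define $\rho_\lambda$ by $\phi+\theta u'(\rho_\lambda)=\lambda$. At each point, $\rho_\lambda$ minimizes the $\theta$-strongly convex function $t\mapsto(\phi-\lambda)t+\theta u(t)$. Since all competitors have mass one,

$$F(\rho)-\inf F\le\int B,\qquad B:=(\phi-\lambda)(\rho-\rho_\lambda)+\theta u(\rho)-\theta u(\rho_\lambda).$$

Where $\psi\ge-3$, strong convexity gives $B\le(\tilde\psi-\lambda)^2/(2\theta)$.

Where $\psi<-3$, we have $\rho<\min\{1,\rho_\lambda\}$ and $t:=\lambda-\tilde\psi=\lambda+3\ge1$. Moreover $\lambda-\phi\le t$, and so $\rho_\lambda\le1+t/\theta$. As $u\ge0$, it follows that $B\le t\rho_\lambda+1\le3t^2/\theta$. Altogether,

$$F(\rho)-\inf F\le\frac3\theta\big(v+(\bar\psi-\lambda)^2\big).$$

If $\bar\psi\ge-2$, we are done. Otherwise $|\bar\psi-\lambda|\le1$, and on $\{\rho>1/2\}$ we have

$$\theta(\rho-\tfrac12)\le\theta u'(\rho)-\theta u'(\tfrac12)\le\psi+2\le\tilde\psi-\bar\psi .$$

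Integration over this set gives $\theta/2\le\sqrt v$. Hence $(\bar\psi-\lambda)^2\le4v/\theta^2$, and the claim follows. ∎

We record a consequence that is not needed later. For $a\in(0,1)$, let $\varphi(t)=\frac{t^a-1-a(t-1)}{a(a-1)}$ for $t\le1$, and $\varphi(t)=\frac12(t-1)^2$ for $t>1$. Bolte, Miclo and Villeneuve [4] study the functional $\mathcal U_\beta(\rho)=\int(\beta U\rho+\varphi(\rho))$. On the circle and for $a<1/2$, they bound its dissipation from below by a power of $\beta$ times $\Omega(\mathcal U_\beta(\rho)-\inf\mathcal U_\beta)$, for a function with $\Omega(r)\le r$. We obtain this in every dimension, with $\Omega(r)=r$.

**Corollary 3.4.** *Let $M$ be as above, $U\in C^1(M)$, $\beta>0$ and $b=\max\{\beta\|U\|_\infty,1/a\}$. Every positive $C^1$ probability density $\rho$ satisfies*

$$\mathcal U_\beta(\rho)-\inf\mathcal U_\beta\le15\,C_P\,b^2(5b)^{1/(1-a)}\int_M\big|\nabla(\beta U+\varphi'(\rho))\big|^2\rho .$$

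*Proof.* We have $\varphi\le1/a$ on $(0,1]$ and $|\varphi'(1/2)|\le1$. Apply Proposition 3.3 with $u=\varphi$, $\theta=1/b$ and $\phi=\beta U/b$. On $\{\psi>-3\}$ we have $\varphi'(\rho)>-4b$, and thus $\rho\ge(5b)^{-1/(1-a)}$. ∎

### 3.5. The free energy is dissipated

Let $s(t)=t/(1+t)$, and from now on take

$$u(t)=\tfrac12t^2+2t\log t-2t-\log t+\tfrac32 .$$

Then $u'(t)=t+2\log t-1/t$ and $u''=s^{-2}$. Moreover,

$$\tfrac12(t-1)^2\le u(t)\le C(1+t^2)+\log_+(1/t). \tag{3.13}$$

For $\mu\in\mathcal P(\mathbb T)$, define

$$\rho_\mu=(1-\ell)\,\kappa*\mu+\ell,\qquad\mathcal H(\mu)=\int_{\mathbb T}u(\rho_\mu),\qquad\mathcal F(\mu)=\mathcal E(\rho_\mu)+\theta\mathcal H(\mu).$$

These objects appear only in the analysis. Note that $W_1(\mu,\rho_\mu)\le C\ell$ and $0\le\mathcal H\le C\ell^{-d}$.

**Proposition 3.5.** *The functional $\mathcal F$ is $C\ell^{-d-5}$-regular, and for every $\mu\in\mathcal P(\mathbb T)$,*

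$$\mathcal L_{\mathcal E}\mathcal F(\mu)\le-c\,\theta^5\big(\operatorname{gap}(\rho_\mu)+\theta\mathcal H(\mu)-C\varepsilon\big).$$

*Proof.* Write $r=\kappa*\mu$, $\rho=\rho_\mu$, $\phi=\mathcal E'_\rho$ and $\psi=\phi+\theta u'(\rho)$. Then $\mathcal F'_\mu=(1-\ell)\,\kappa*\psi$.

From $\ell\le\rho\le C\ell^{-d}$ we get $|u'(\rho)|\le C\ell^{-d}$ and $u''(\rho)\le4\ell^{-2}$. We also have $\|\rho_\mu-\rho_\nu\|_\infty\le C\ell^{-d-1}W_1(\mu,\nu)$ and $\|\kappa*f\|_{C^j}\le C\ell^{-j}\|f\|_\infty$ for $j\le3$. These bounds give the stated regularity.

**Step 1: an energy identity.** Let $A(y,z)=\int\kappa(y-x)\kappa(z-x)\,\mu(dx)$. This kernel vanishes when $y$ and $z$ are more than $2\ell$ apart, and

$$\int A(y,z)\,dz=r(y),\qquad0\le A(y,z)\le C\ell^{-d}\min\{r(y),r(z)\}. \tag{3.14}$$

By Fubini's theorem, $\mathcal A_\mu(\mathcal F'_\mu,\mathcal E'_\mu)=\int\nabla\psi\cdot J$, where

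$$J(y)=(1-\ell)\int A(y,z)\,\frac{\kappa*(\mu\nabla\mathcal E'_\mu)(z)}{(1+r(z))^2}\,dz .$$

Integration by parts gives $\langle\Delta\mathcal F'_\mu,\mu\rangle=-\int\nabla\psi\cdot\nabla\rho$. Since $\theta\nabla\rho=s(\rho)^2(\nabla\psi-\nabla\phi)$, we obtain

$$\mathcal L_{\mathcal E}\mathcal F(\mu)=-I-\int\nabla\psi\cdot\big(J-s(\rho)^2\nabla\phi\big),\qquad I:=\int s(\rho)^2|\nabla\psi|^2. \tag{3.15}$$

The same formula for $\theta\nabla\rho$ gives $\theta\|\nabla\rho\|_{L^2}\le1+\sqrt I$.

**Step 2: the error term.** Let $q(t)=t/(1+t)^2$. If $x$ is within $3\ell$ of $y$, then $|\nabla\mathcal E'_\mu(x)-\nabla\phi(y)|\le C\ell$. Hence

$$J(y)=\int A(y,z)\,q(r(z))\,\big(\nabla\phi(y)+O(\ell)\big)\,dz .$$

Put $t=\min\{r(y),r(z)\}$. The bounds $q(t')\le(1+t')^{-1}$ and $|q'(t')|\le(1+t')^{-2}$, valid for $t'\ge0$, imply

$$t\,q(r(z))\le s(r(y)),\qquad t\,|q(r(z))-q(r(y))|\le s(r(y))\,|r(z)-r(y)| .$$

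Furthermore $rq(r)=s(r)^2$, $s(r)\le2s(\rho)$ and $|s(r)-s(\rho)|\le\ell$. With (3.14), this gives

$$\frac{|J-s(\rho)^2\nabla\phi|}{s(\rho)}(y)\le C\ell+C\ell^{-d}\int_{|v|\le2\ell}|r(y+v)-r(y)|\,dv .$$

The $L^2$ norm of the right-hand side is at most $C\ell(1+\|\nabla\rho\|_{L^2})\le C\theta^3(1+\sqrt I)$. By (3.15) and the Cauchy–Schwarz inequality,

$$\mathcal L_{\mathcal E}\mathcal F(\mu)\le-I+C\theta^3\sqrt I\,(1+\sqrt I)\le-\tfrac12I+C\theta^6 . \tag{3.16}$$

**Step 3: a lower bound for $I$.** Since $\rho\ge\theta^4$, Proposition 3.3 applies for small $\varepsilon$, by (3.13). On $\{\psi>-3\}$ we have $u'(\rho)>-4/\theta$. As $u'(t)\le1-1/t$ for $t\le1$, this forces $s(\rho)\ge\theta/6$. Thus

$$I\ge c\,\theta^5\big(F(\rho)-\inf F\big),\qquad F(\nu)=\int(\phi\nu+\theta u(\nu)).$$

Let $\nu_0$ be the uniform density on a ball of radius $\sqrt\varepsilon$ centered at a minimizer of $\phi$. Testing with $(1-\varepsilon)\nu_0+\varepsilon$ and using (3.13), we find

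$$\inf F\le\min\phi+C\varepsilon+C\theta\varepsilon^{-d/2}\le\min\phi+C\varepsilon .$$

Therefore $F(\rho)-\inf F\ge\operatorname{gap}(\rho)+\theta\mathcal H(\mu)-C\varepsilon$. The claim follows from (3.16), since $\theta\le\varepsilon$. ∎

## 4. Main results

We first keep the parameters fixed.

**Theorem 4.1.** *There are $\varepsilon_0,C>0$, depending only on $d$ and $\tau$, with the following property. Let $\mathcal E$ be 1-regular, $N\ge2$, $\varepsilon\le\varepsilon_0$ and $R_0\le\delta$. Then the scheme (3.2) satisfies the three statements below, with $K=\lceil\varepsilon^{-p}\rceil$.*

*(i) If $\mathcal E$ is convex, then for every $k\ge K$,*

$$\mathbb P\Big(\max_i\mathcal E(\mu_k^i)>\min\mathcal E+C\varepsilon\Big)\le e^{-1/\varepsilon}.$$

*(ii) Without convexity, for every $k\ge K$,*

$$\frac1k\sum_{j<k}\mathbb E\max_i\operatorname{gap}(\mu_j^i)\le C\varepsilon .$$

*(iii) Without convexity, let $\mu^*$ be a global minimizer. The first step $T$ at which $\max_iW_1(\mu_T^i,\mu^*)\le C\varepsilon^{1/(d+5)}$ satisfies $\mathbb E\,T\le K\,2^{NK+1}$.*

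*Proof.* **Step 1: descent.** Apply Proposition 3.2 with $G=\mathcal F$, $L=C\ell^{-d-5}$ and $\tilde{\mathcal E}=\mathcal E$. By (3.1),

$$|Z_k-\mathcal F(m_k)|\le\varepsilon,\qquad|Z_{k+1}-Z_k|\le C\ell^{-2d-6}\alpha^{-2}.$$

The error in the drift is at most $C\ell^{-4d-8}\alpha^{-4}\le Ch\ell^8$. Set $Y_k=Z_k-\min\mathcal E$ and $a=c\,\theta^5h$. Proposition 3.5 gives

$$\mathbb E_kY_{k+1}\le Y_k-a\big(\operatorname{gap}(\rho_{m_k})+\theta\mathcal H(m_k)-C\varepsilon\big). \tag{4.1}$$

We also have $|Y_k|\le C\ell^{-d}$, $aK\ge\ell^{-d-1}$ and $W_1(\mu_k^i,\rho_{m_k})\le C\ell$. Summing (4.1) proves (ii).

**Step 2: convex objectives.** By (2.2) and (4.1), $\mathbb E_kY_{k+1}\le(1-a)Y_k+Ca\varepsilon$. Hence

$$Y_k\le(1-a)^kY_0+C\varepsilon+\sum_{j<k}(1-a)^{k-1-j}\big(Y_{j+1}-\mathbb E_jY_{j+1}\big).$$

The summands are martingale differences. The squares of their uniform bounds add up to at most $C\ell^{-4d-12}\alpha^{-4}/a\le C\theta^{11}$. By the Azuma–Hoeffding inequality, for each $k\ge0$ we have, with probability at least $1-e^{-1/\varepsilon}$,

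$$\mathcal F(m_k)-\min\mathcal E\le(1-a)^k\big(\mathcal F(m_0)-\min\mathcal E\big)+C\varepsilon . \tag{4.2}$$

For $k\ge K$, the first term on the right is at most $C\ell^{-d}/(aK)\le C\varepsilon$. Since $\mathcal E(\mu_k^i)\le\mathcal F(m_k)+C\ell$, this proves (i).

**Step 3: change of measure.** Let $b=\varepsilon^{1/(d+5)}$, and let $\kappa^b$ be defined like $\kappa$, at scale $b$. For a small constant $c$, the functional

$$\tilde{\mathcal E}(\mu)=c\,b^{d+3}\,\|\kappa^b*(\mu-\mu^*)\|_{L^2}^2$$

is convex and 1-regular, because $\|\kappa^b*\kappa^b\|_{C^3}\le Cb^{-d-3}$. Its minimum is zero.

Under $\tilde{\mathbb P}$, Proposition 3.2 provides the generator $\mathcal L_{\tilde{\mathcal E}}$. Steps 1 and 2 therefore apply to the free energy built from $\tilde{\mathcal E}$. They give $\max_i\tilde{\mathcal E}(\mu_K^i)\le C\varepsilon$ with $\tilde{\mathbb P}$-probability at least $1/2$. On this event,

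$$W_1(\mu_K^i,\mu^*)\le2b+C(\varepsilon b^{-d-3})^{1/2}\le Cb\qquad\text{for all }i.$$

By (3.5), the event has $\mathbb P$-probability at least $2^{-NK-1}$. The estimates of Proposition 3.2 hold at all times, so the same bound holds conditionally on the past in each successive block of $K$ steps. This proves (iii). ∎

Decreasing the parameters gives exact convergence.

**Theorem 4.2.** *Let $\mathcal E$ be convex and 1-regular, and let $N\ge2$. For $j=0,1,\dots$ in turn, run (3.2) with accuracy $\varepsilon_j=2^{-j}\varepsilon_0$ for $K_j=\lceil\varepsilon_j^{-p}\rceil$ steps, where $\varepsilon_0=\varepsilon_0(d,\tau)$ is small enough. Assume that $R_0\le\delta$ for the first stage, and let $k$ count all steps. Then almost surely, for all sufficiently large $k$,*

$$\max_i\mathcal E(\mu_k^i)-\min\mathcal E\le Ck^{-1/p},\qquad R_k\le Ck^{-1/p}.$$

*If the minimizer is unique, every agent converges to it in $W_1$ almost surely.*

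*Proof.* A subscript $j$ marks the quantities of stage $j$. By Lemma 3.1, a stage that starts with diameter at most $\delta_j$ ends with diameter at most $C\ell_j\delta_j$. This is at most $\delta_{j+1}$, since $\delta_j/\delta_{j+1}$ depends only on $d$. Thus (4.2) applies in every stage, conditionally on the preceding ones.

We have $\sum_j(K_j+1)e^{-1/\varepsilon_j}<\infty$. By the Borel–Cantelli lemma, almost surely (4.2) holds at every step of every sufficiently late stage. In particular, the mean agent $m$ at the end of such a stage $j$ satisfies

$$\mathcal E(m)-\min\mathcal E+\theta_j\mathcal H_j(m)\le C\varepsilon_j .$$

The profile $\kappa_0$ is bounded below on the ball of radius $1/2$, so $\kappa_{j+1}\le C\kappa_j$. By (3.13),

$$\mathcal H_{j+1}(m)\le C\big(1+\mathcal H_j(m)\big)+\log(1/\ell_{j+1}).$$

It follows that $\mathcal F_{j+1}(m)-\min\mathcal E\le C\varepsilon_{j+1}$. By (4.2), a bound of this form holds throughout stage $j+1$.

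If step $k$ belongs to stage $j$, then $k\le C\varepsilon_j^{-p}$ and $R_k\le C\delta_j$. This gives both rates. The last claim follows from compactness of $\mathcal P(\mathbb T)$. ∎

*Remark 4.3.* The condition $R_0\le\delta$ says nothing about the location of the agents. They may all start at a Dirac mass in the worst local well. Any initial ensemble in $\mathcal P_2(\mathbb R^d)$ satisfies the condition after $C\log(2+R_0/\delta)$ consensus steps with equal weights and no noise, since the proof of Lemma 3.1 then requires no smallness.

*Remark 4.4.* Part (iii) of Theorem 4.1 is a recurrence statement. It shows that the best agent recorded so far becomes nearly optimal. It does not assert that the ensemble stays near $\mu^*$.

## 5. Application to nonsmooth objectives

Let $X$ be a compact metric space of diameter at most one. Let $\mathcal J:\mathcal P(X)\to\mathbb R$ be convex and 1-Lipschitz for the 1-Wasserstein distance of $X$. Up to normalization, examples are $W_2^2(\cdot,\nu)$ and the barycenter functional $\sum_j\lambda_jW_2^2(\cdot,\nu_j)$. We reduce this case to Theorem 4.1 by randomized smoothing, as in [9].

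Fix $\omega\in(0,1/2)$ and an $\omega$-net $x_1,\dots,x_n$ of $X$, with $n\ge2$. Choose a smooth partition of unity $\chi_1,\dots,\chi_n$ on $\mathbb T$ such that each $\chi_a$ takes the value one somewhere and $\|\chi_a\|_{C^3}\le Cn^3$. An agent $\mu$ represents the measure

$$P\mu=\sum_a\langle\chi_a,\mu\rangle\,\delta_{x_a}.$$

Let $\zeta$ be uniform in the $(n-1)$-dimensional ball of radius $1/n$ about the center of the probability simplex. This ball lies in the simplex. Define

$$\mathcal J_\zeta(\mu)=\mathcal J\Big((1-\omega)P\mu+\omega\sum_a\zeta_a\delta_{x_a}\Big).$$

**Corollary 5.1.** *For suitable $c,C>0$ depending only on $d$ and $\tau$, set $L=Cn^{10}/\omega$ and $\varepsilon=c\,\omega/L$. Run (3.2) under (R2), with $\mathcal E_\zeta=\mathcal J_\zeta/L$ and $R_0\le\delta$. Then for every $k\ge\varepsilon^{-p}$, with probability at least $1-e^{-1/\varepsilon}$,*

$$\max_i\mathcal J(P\mu_k^i)\le\min\mathcal J+4\omega .$$

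*Proof.* The function $y\mapsto\mathcal J(\sum_ay_a\delta_{x_a})$ is $\sqrt n$-Lipschitz on the simplex. By the divergence theorem, its average over balls of radius $\omega/n$ has a gradient that is $n^{5/2}/\omega$-Lipschitz. This gradient is bounded by $\sqrt n$.

The chain rule now shows that the convex functional $\bar{\mathcal J}=\mathbb E\mathcal J_\zeta$ is $L$-regular, and that each $\mathcal J_\zeta$ is $L$-Lipschitz. Moreover $|\bar{\mathcal J}(\mu)-\mathcal J(P\mu)|\le\omega$. Every probability measure on the net has the form $P\mu$, so $\min\bar{\mathcal J}\le\min\mathcal J+2\omega$. Apply Theorem 4.1(i) to $\bar{\mathcal J}/L$. ∎

For $X=[0,1]^D$ with the maximum norm, and for fixed $d$, $\tau$ and $N$, the algorithm uses $\omega^{-O(D)}$ evaluations. The next proposition shows that the exponent has the optimal order in $D$. It also shows that the exponential in Theorem 4.1(iii) cannot be avoided.

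**Proposition 5.2.** *Consider randomized algorithms that use at most $k$ exact evaluations and, for every objective in a given class, return an $\omega$-minimizer with probability at least $1/2$. As $\omega\to0$:*

*(i) for convex 1-Lipschitz objectives on $\mathcal P([0,1]^D)$, necessarily $k\ge\omega^{-D+o(1)}$;*

*(ii) for 1-regular objectives on $\mathcal P(\mathbb T)$, necessarily $k\ge\exp(c\,\omega^{-1/6})$.*

Appendix A gives the proof, which follows the classical approach of [16].

## 6. Conclusion and outlook

With a centered transport noise, the consensus dynamics of [6] becomes a provably convergent global optimization method. Two agents suffice, and the result holds for every selection of barycenters and geodesics. Selection produces a mobility that is quadratic at low density, and this lets mass cross barriers in polynomial time.

Several questions remain open. We have not optimized the exponent $p$, and the parameters (3.1) are far too conservative for computation. For convex problems, generic zeroth-order methods on a grid have better exponents. Our noise also differs from the Gaussian perturbations in the experiments of [6], which the theorems do not cover. Finally, it would be useful to construct the time-continuous stochastic model, and to decide whether for nonconvex objectives the ensemble spends most of its time near global minimizers.

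## Appendix A. Proof of Proposition 5.2

*Proof of (i).* Let $n$ be large and even. Choose $n$ disjoint balls in $[0,1]^D$ with centers $x_a$ and radius $b=cn^{-1/D}$, and set $y_a(\mu)=\int(1-|x-x_a|/b)_+\,d\mu$. Let $g$ be a standard Gaussian vector in $\mathbb R^n$, let $\Lambda=2\sqrt{\log n}$, and define the convex functional

$$\mathcal J_g(\mu)=\frac b{2\Lambda}\Big(g\cdot y(\mu)+\Lambda\sum_a\big(y_a(\mu)-2/n\big)_+\Big).$$

With probability tending to one, $\|g\|_\infty\le\Lambda$ and the smallest $n/2$ coordinates of $g$ have mean at most $-1/2$. On this event $\mathcal J_g$ is a maximum of 1-Lipschitz affine functionals, and hence 1-Lipschitz. Putting mass $2/n$ at the corresponding centers gives $\min\mathcal J_g\le-b/(4\Lambda)$. Also,

$$\mathcal J_g(\mu)\ge\frac b{2\Lambda}\,g\cdot\hat y(\mu),\qquad\hat y_a=\min\{y_a,2/n\},\qquad|\hat y|^2\le2/n .$$

For $\omega\le b/(8\Lambda)$, success on this event therefore requires $g\cdot\hat y\le-1/4$ at the output.

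Condition on the internal randomness of the algorithm. Each evaluation reveals one linear functional of $g$, chosen from the earlier answers. Orthonormalize the $k$ queried vectors $y$, followed by the vector $\hat y$ of the output. Given the previous coordinates, the coordinate of $g$ along each new direction is standard normal. Hence $\mathbb E(g\cdot\hat y)^2\le2(k+1)/n$.

The probability of success is thus at most $32(k+1)/n+o(1)$. So $k\ge cn$, and $n$ can be taken to be $\omega^{-D+o(1)}$. ∎

*Proof of (ii).* Let $y_j(\mu)=2n\langle\cos(2\pi jx_1),\mu\rangle$ for $j=1,\dots,n$. For $v\in\{-1,1\}^n$, the probability density $1+\frac1n\sum_jv_j\cos(2\pi jx_1)$ has $y=v$. Fix a smooth function $\chi$ with $\chi(0)=1$ and $\chi=0$ on $[1,\infty)$, and put

$$\mathcal E_v(\mu)=-2\omega\,\chi\big(|y(\mu)-v|^2\big).$$

We have $|y(\mu)-y(\nu)|\le Cn^{5/2}W_1(\mu,\nu)$. For $t\in\mathbb R^n$ and $r\le3$, we also have $\|2n\sum_jt_j\cos(2\pi jx_1)\|_{C^r}\le Cn^{r+3/2}|t|$. Thus $\mathcal E_v$ is $C\omega n^6$-regular, and it is 1-regular for $n=\lfloor c\,\omega^{-1/6}\rfloor$.

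The $2^n$ sets $\{\mathcal E_v\ne0\}$ are disjoint. Fix the internal randomness and run the algorithm on the zero objective. Its queries and its output meet at most $k+1$ of these sets. For every other $v$, the algorithm behaves identically on $\mathcal E_v$ and returns a point of value zero, although $\min\mathcal E_v\le-2\omega$. Averaging over $v$ gives $k+1\ge2^{n-1}$. ∎
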